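# A Unified Coding Theorem with a Converse for Acyclic Memoryless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Chung gave a single-letter sufficient condition for a joint distribution to be achievable in an acyclic discrete memoryless network. We add one ingredient to their scheme and obtain a condition that is tight for every such network. The symbol-by-symbol mapping at each node becomes a pair of finite-state sweeps with public random resets, while the decoding and compression inequalities stay as they are. The resulting set contains the Lee–Chung set and has the same closure as the achievable set. A refinement gives a necessary and sufficient condition for every target, including targets that demand vanishing block error probability.

Salek and Smith recently characterized the broadcast capacity region using stationary states. We show that stationarity alone gives a false theorem for general acyclic networks, so the resets cannot be dropped. We also characterize the capacity region of every discrete memoryless network, and rewrite our condition in terms of conditional independence. The auxiliary alphabets are finite but unbounded.

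## I. Introduction

Network information theory has far more inner bounds than matching converses. One way to organize the inner bounds is to derive them all from a single theorem about a general network. It is then natural to ask whether such a theorem can also be tight.

Lee and Chung [1] proved a theorem of this kind for acyclic discrete memoryless networks (ADMNs). Their model covers channel coding, source coding, joint source–channel coding and computing, and their bound recovers most random coding results. Liu and Li [2] gave a one-shot counterpart. Neither result has a converse. Structured codes can outperform i.i.d. codebooks [3], and even Marton's bound is now known to be loose [4].

On the converse side, Li [5] described the capacity regions of a large class of networks by a first-order formula with quantifier alternation depth 17. The closest work to ours is that of Salek and Smith [6]. For the two-receiver broadcast channel, they characterize the capacity region by one channel use and state variables subject to a stationarity constraint. They also give a tight stationary extension of Marton's bound and an existential entropic formula.

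In this paper, we obtain a tight condition in the full generality of [1]. The results are as follows.

- **A converse for all ADMNs.** With two state variables per node, the inequalities of [1] remain sufficient and become necessary up to closure (Theorem 1). Theorem 2 removes the qualification about closure.
- **Strict improvement.** In a three-node example, the bound of [1] does no better than guessing, binary states do better, and zero error is achievable (Proposition 1).
- **Networks with cycles.** Theorem 3 gives the capacity region of every discrete memoryless network (DMN), including the relay, interference and two-way channels.
- **Necessity of resets.** The direct analogue of [6] for ADMNs is false (Theorem 4).
- **Removal of the stationarity constraint.** An equivalent formula uses only conditional independence and a fixed number of entropy bounds (Theorem 5).

Table I compares these results with earlier ones.

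**Table I. General achievability theorems and characterizations**

| Work | Networks | Converse | Form |
|---|---|---|---|
| Lee–Chung [1] | all ADMNs | no | information inequalities |
| Liu–Li [2] | acyclic, one-shot | no | information densities |
| Li [5] | a class including broadcast, interference and relay channels | yes | alternating quantifiers |
| Salek–Smith [6] | two-receiver broadcast channel | yes | stationary states, or entropies |
| This paper | all ADMNs and DMNs | yes | stationary states (with resets for ADMNs), or entropies |

We take from [6] the idea of storing a block code in stationary forward and backward states. Stationarity constraints occur earlier in Han's two-way region [7], and a similar storage argument is used in entanglement catalysis [8]. A forward sweep followed by a backward sweep is Schützenberger's bimachine [9].

The new difficulty concerns the boundary states. In [6], the backward states serve only to bound mutual informations, so an unknown boundary state costs a bounded number of bits. In an ADMN, these states determine what the nodes transmit, and one unknown boundary state can spoil every letter. The resets overcome this.

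Our result shares a limitation with [6]: it has no cardinality bound and gives no algorithm. Proposition 1 shows that the state alphabets in our formula cannot be bounded. For related network models, capacity is known to be uncomputable [10].

Section II recalls the framework of [1]. Section III presents the main theorem and its applications. Section IV shows that resets are needed, Section V gives the conditional independence form, and Section VI concludes.

### Notation

All alphabets are finite and logarithms are to base two. We write $[i:j]=\{i,\dots,j\}$, $u_S=(u_j:j\in S)$ and $S[j]=\{i\in S:i<j\}$. For sets $\Gamma_j$, we put $\Gamma_S=\bigcup_{j\in S}\Gamma_j$. The vector $X^k$ lists the variables of nodes $1,\dots,k$, whereas $X_k^n=(X_{k,1},\dots,X_{k,n})$ is the sequence at node $k$. The symbols $\|\cdot\|$, $\operatorname{cl}$ and $\overset d=$ denote the $\ell_1$ norm, closure and equality in distribution.

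## II. Unified Framework

### A. Network model

An $N$-node ADMN consists of alphabets $\mathcal X_k,\mathcal Y_k$ and pmfs $p(y_k|x^{k-1},y^{k-1})$ for $k\in[1:N]$. A code of length $n$ is a collection of maps $\mathcal Y_k^n\to\mathcal X_k^n$. The nodes act in order. The sequence $Y_k^n$ is drawn memorylessly from the earlier sequences, and node $k$ then produces $X_k^n$.

Let $\pi$ be the empirical pmf of all the sequences. A target $p^*(x^N,y^N)$ is *achievable* if there are codes of every length such that, for each $\epsilon>0$,
$$\Pr\{|\pi-p^*|\le\epsilon p^*\text{ at every tuple}\}\to1 .$$
Thus a tuple with $p^*=0$ must not occur anywhere in the block. We write $\mathcal A$ for the set of achievable targets.

We use two standard facts. Public randomness does not help, because a best realization can be fixed. Also, the codes may depend on $\epsilon$, by a diagonal argument.

### B. The bound of Lee and Chung

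The coding parameters of [1] are the following.

1. Rates $r_1,\dots,r_\mu\ge0$ and auxiliary variables $U_1,\dots,U_\nu$.
2. Sets $\Gamma_j\subseteq[1:\mu]$ and $A_j\subseteq[1:j-1]$ with $\Gamma_{A_j}\subseteq\Gamma_j$.
3. Disjoint sets $W_1,\dots,W_N\subseteq[1:\nu]$ and, for each $k$, disjoint sets $D_k,B_k\subseteq W_{[1:k-1]}$. The sets $\Gamma_{W_k}\setminus\Gamma_{D_k}$ are disjoint, and $A_{W_k}\subseteq W_k\cup D_k$, $A_{B_k}\subseteq D_k\cup B_k$, $A_{D_k}\subseteq D_k$.
4. Pmfs $p(u_{W_k}|u_{D_k},y_k)$.
5. Functions $X_k=x_k(V_k)$, where $V_k=(U_{D_k},U_{W_k},Y_k)$.

Node $k$ decodes the codewords in $D_k$ uniquely and those in $B_k$ nonuniquely, and it chooses those in $W_k$. The decoding and compression inequalities are
$$\sum_{j\in\bar S}r_j<\sum_{j\in S}I(U_j;U_{S[j]\cup S^c},Y_k\mid U_{A_j}),\tag{1}$$
$$\sum_{j\in\bar T}r_j>\sum_{j\in T}I(U_j;U_{T[j]\cup D_k},Y_k\mid U_{A_j}).\tag{2}$$
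They are imposed for every $k$, every $\bar S\subseteq\Gamma_{D_k\cup B_k}$ that meets $\Gamma_{D_k}$, and every nonempty $\bar T\subseteq\Gamma_{W_k}\setminus\Gamma_{D_k}$. Here
$$S=\{j\in D_k\cup B_k:\Gamma_j\cap\bar S\ne\emptyset\},\quad S^c=(D_k\cup B_k)\setminus S,\quad T=\{j\in W_k:\Gamma_j\subseteq\bar T\cup\Gamma_{D_k}\}.$$

**Theorem A** ([1, Theorem 1]). *If the pmf induced by these parameters satisfies (1) and (2), then its $(X^N,Y^N)$-marginal is achievable.*

The proof in [1] uses random codebooks and shows slightly more. With probability tending to one, each node $k$ recovers the codewords in $D_k$, and the chosen codewords are jointly typical with the observations. We use this addition only in Proposition 1.

## III. Unified Coding Theorem

We keep the codebooks, the decoding step and the compression step of [1]. The symbol-by-symbol mapping is replaced by three ingredients.

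- **Resets.** Public i.i.d. bits $Q$ sit between consecutive letters. A one clears all states.
- **Forward sweep.** Node $k$ reads $V_k^n$ from left to right and updates a state $F_k$.
- **Backward sweep.** It then reads $V_k^n$ from right to left, updates a state $G_k$, and produces $X_k^n$.

An unprimed variable refers to the instant before a letter, and a primed variable to the instant after it.

A *parameter set* consists of items 1–4 of Section II-B, a number $\lambda\in(0,1]$, state alphabets containing a blank symbol $*$, functions $\phi_k,\psi_k$, and conditional pmfs $\alpha_k,\beta_k$. With $Q,Q'\sim\mathrm{Bern}(\lambda)$, it defines the joint pmf
$$\begin{aligned}p(q)p(q')\prod_{k=1}^N\;&\alpha_k(f_k|q,f^{k-1},g^{k-1})\;p(y_k|x^{k-1},y^{k-1})\;p(u_{W_k}|u_{D_k},y_k)\\&\times\mathbb 1\{f_k'=\phi_k(f_k,v_k,q,q')\}\;\beta_k(g_k'|q',f'^{k},g'^{k-1})\\&\times\mathbb 1\{(g_k,x_k)=\psi_k(f_k,g_k',v_k,q,q')\}.\end{aligned}\tag{3}$$
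Read in order, (3) is a rule for drawing the variables one at a time. Put $Z=(Q,F^N,G^N)$ and $Z'=(Q',F'^N,G'^N)$. The parameter set is *admissible* if

- **(S)** $Z\overset d=Z'$;
- **(R)** $Q=1$ implies $F_k=G_k=*$ for all $k$, almost surely.

Let $\mathcal P$ be the set of $(X^N,Y^N)$-marginals of admissible parameter sets that satisfy (1) and (2). A parameter set is *codebook-free* if every $W_k$ is empty. In that case (1) and (2) impose nothing.

**Theorem 1.** *For every ADMN, the following hold.*

*(a) Every $p^*\in\mathcal P$ is achievable.*

*(b) Every achievable $p^*$ is a limit of points of $\mathcal P$. These points can be taken codebook-free with $\lambda<1$. Hence $\operatorname{cl}\mathcal A=\operatorname{cl}\mathcal P$.*

*(c) If $p^*$ is positive on every tuple that the network can produce, then $p^*$ is achievable if and only if $p^*\in\operatorname{cl}\mathcal P$.*

**Remark 1.** When $\lambda=1$, all states are blank and $\psi_k$ is a symbol-by-symbol mapping. Theorem A is therefore the case $\lambda=1$ of part (a).

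**Remark 2.** The proof of (b) uses only convergence of the expected empirical pmf. It follows that $\operatorname{cl}\mathcal P$ is exactly the set of targets for which $\pi\to p^*$ in probability can be attained. This is the criterion of empirical coordination [11], and it determines all tradeoffs among average distortions and costs.

The proof needs two lemmas, which are proved in the Appendix. Let $E=(U,X^N,Y^N)$ denote one letter, with pmf $P_E$ under (3). By (S), there is a stationary Markov chain in which each triple $(Z_i,E_i,Z_{i+1})$ has the pmf (3). A *cycle* is the string of letters between two consecutive resets.

**Lemma 1.** *Fix an admissible parameter set.*

*(a) The segment $(Z_1,E_1,\dots,E_m,Z_{m+1})$ can be generated as follows. Draw $Q_1,\dots,Q_{m+1}$ i.i.d. Then, for $k=1,\dots,N$:*

- *draw $F_{k,1}$ from $\alpha_k$, given the states already fixed at instant $1$;*
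- *draw $Y_k^m$ and $U_{W_k}^m$ memorylessly, and run the forward sweep;*
- *draw $G_{k,m+1}$ from $\beta_k$, given the states already fixed at instant $m+1$;*
- *run the backward sweep.*

*Given $Q_1=Q_{m+1}=1$, both sweeps start from $*$. We call this conditioned segment a* run *of length $m$.*

*(b) Given the reset bits, the cycles are independent, and the law of a cycle depends only on its length. If $\bar P_\ell$ is the expected empirical pmf of a cycle of length $\ell$, then*
$$P_E=\sum_{\ell\ge1}\lambda^2\ell(1-\lambda)^{\ell-1}\bar P_\ell .\tag{4}$$

*(c) Every letter of a run lies in the support of $P_E$. The empirical pmf $\pi$ of a run of length $m$ satisfies, for each letter $e$,*
$$\mathbb E\,|\pi(e)-P_E(e)|\le\frac{\sqrt{2+2m\lambda}+4}{m\lambda}.\tag{5}$$

Without codebooks, a run is simply a code with public randomness.

**Lemma 2.** *(a) Suppose that the maps set $F_k'=*$ whenever $Q'=1$, and $G_k=*$ whenever $Q=1$. Then some choice of the $\alpha_k,\beta_k$ is admissible.*

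*(b) Given a code of each length and an integer $L$, there are codebook-free maps as in (a) for which each cycle of length $\ell\le L$ executes the code of length $\ell$.*

*Proof of Theorem 1.* We prove (a) in three steps, and then (b) and (c).

*1) A network on $m$ letters.* Fix a parameter set that witnesses $p^*\in\mathcal P$. Take a run of length $m$ and an independent uniform permutation $\Pi$ of $[1:m]$. Define
$$\mathbf Y_k=(Y_k^m,Q_2,\dots,Q_m,\Pi),\qquad \mathbf X_k=X_k^m,\qquad \mathbf U_j=(U_{j,\Pi(1)},\dots,U_{j,\Pi(m)}).$$
The variables $\mathbf X_k,\mathbf Y_k$ belong to an ADMN made of $m$ uses of the original one and public randomness.

By Lemma 1(a), $\mathbf U_{W_k}$ is drawn from $(\mathbf U_{D_k},\mathbf Y_k)$, and $\mathbf X_k$ is a function of $(\mathbf U_{D_k},\mathbf U_{W_k},\mathbf Y_k)$. These are valid parameters for Theorem A. We use the same index sets and the rates $mr_j$.

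*2) The inequalities.* Each term in (1) and (2) has the form $H(U_j|U_{A_j})-H(U_j|U_J,Y_k)$ with $J\supseteq A_j$. Let $\hat P_m=\mathbb E\pi$ be the expected empirical pmf of the run. By (5), $\pi\to P_E$ in probability, so $\hat P_m\to P_E$.

Because of $\Pi$, any vector $\mathbf U_I$ is uniform on a type class once its type is given. There are polynomially many types, so $H(\mathbf U_I)=mH(U_I)+o(m)$. Therefore
$$H(\mathbf U_j|\mathbf U_{A_j})=mH(U_j|U_{A_j})+o(m).$$
Since $\mathbf Y_k$ contains $\Pi$, the chain rule and concavity give
$$H(\mathbf U_j|\mathbf U_J,\mathbf Y_k)\le mH_{\hat P_m}(U_j|U_J,Y_k)=mH(U_j|U_J,Y_k)+o(m).\tag{6}$$

In the terms of (2), we have $j\in W_k$ and $D_k\subseteq J\subseteq D_k\cup W_k$. Given $(\mathbf U_{D_k},\mathbf Y_k)$, the letters $U_{W_k,i}$ are independent and are drawn from the fixed kernel $p(u_{W_k}|u_{D_k},y_k)$. The left side of (6) is then $m$ times the $\hat P_m$-average of a fixed function of $(u_{D_k},y_k)$, so it equals $mH(U_j|U_J,Y_k)+o(m)$.

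Thus, after division by $m$, the right side of (1) is at least its single-letter value minus $o(1)$, and the right side of (2) converges to its single-letter value. There are finitely many inequalities and they are strict. Hence they all hold on the $m$-letter network for large $m$.

*3) Return to the original network.* Let $\hat p_m$ be the $(X^N,Y^N)$-marginal of $\hat P_m$, and fix $\epsilon\in(0,1)$. Theorem A gives codes with public randomness, of all lengths divisible by $m$, whose empirical pmf lies between $(1-\epsilon)\hat p_m$ and $(1+\epsilon)\hat p_m$ with probability tending to one.

By Lemma 1(c), $\hat p_m\to p^*$ and $\hat p_m$ vanishes wherever $p^*$ does. Choose $m$ so large that both $\hat p_m$ and $\hat p_{m+1}$ are within $\epsilon p^*$ of $p^*$. Every large $n$ can be written as $n_1m+n_2(m+1)$ with $n_1,n_2\to\infty$. Concatenating the two codes gives $|\pi-p^*|\le3\epsilon p^*$ with probability tending to one. This proves (a).

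*4) Converse.* Apply Lemma 2 to codes that achieve $p^*$, with $L=\lceil\lambda^{-2}\rceil$. The expected empirical pmf of the length-$\ell$ code tends to $p^*$. The weights in (4) sum to one. As $\lambda\to0$, the weight of any fixed finite set of lengths tends to zero, and so does the weight of $\{\ell>L\}$. Hence the marginal tends to $p^*$, which proves (b).

For (c), any $p\in\mathcal P$ that is close enough to $p^*$ satisfies $|p-p^*|\le\epsilon p^*$, because $p$ is supported on tuples that the network can produce. Now apply (a) and (b). ∎

### A. An exact condition for every target

When $p^*$ has zeros, a small frequency of forbidden tuples is not enough. One more state bit handles this.

Add a monitoring node $N+1$ that observes $Y_{N+1}=\mathbb 1\{p^*(X^N,Y^N)=0\}$. It has no backward state, and its forward state is a bit with blank $0$. Its maps are fixed as
$$X_{N+1}=\max\{F_{N+1},Y_{N+1}\},\qquad F_{N+1}'=(1-Q')X_{N+1}.$$
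Define
$$\Delta_\lambda(p^*)=\inf\Big[\|p_{X^NY^N}-p^*\|+\Pr\{X_{N+1}=1\mid Q'=1\}\Big],$$
where the infimum is over admissible codebook-free parameter sets for the extended network with reset probability $\lambda$.

**Theorem 2.** *For every ADMN and every $p^*$, the target $p^*$ is achievable if and only if $\Delta_\lambda(p^*)\to0$ as $\lambda\to0$.*

*Proof.* Let $\epsilon_\ell$ be the probability that a cycle of length $\ell$ contains a forbidden tuple. Given $Q'=1$, the current letter ends a cycle of geometric length. Therefore
$$\Pr\{X_{N+1}=1\mid Q'=1\}=\sum_{\ell\ge1}\lambda(1-\lambda)^{\ell-1}\epsilon_\ell .\tag{7}$$

Suppose that $p^*$ is achievable. Use the maps from step 4 above, together with the monitor. The probability that the length-$\ell$ code produces a forbidden tuple tends to zero with $\ell$. So (7) tends to zero with $\lambda$, and so does the first term of $\Delta_\lambda$.

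Conversely, suppose that $\Delta_\lambda\to0$. Fix $K\ge1$. For $n>K$, put $\lambda=K/n$ and choose a parameter set whose objective is at most $\delta_n=\Delta_\lambda+1/n$. Use its run of length $n$ as a code.

For $\ell<n$, the expected number of cycles of length $\ell$ in the run is at most $(2+K)\lambda(1-\lambda)^{\ell-1}$. The first and last cycles contribute the $2$, and the interior cycles contribute the $K$. By (7), a forbidden tuple occurs with probability at most
$$(2+K)\delta_n+(1-K/n)^{n-1}.$$
By (5),
$$\mathbb E\|\pi-p^*\|\le\delta_n+c\,\frac{\sqrt{2+2K}+4}{K},$$
where $c$ depends only on the network alphabets.

Let $n\to\infty$ and then $K\to\infty$. Both bounds tend to zero. If no forbidden tuple occurs and $\|\pi-p^*\|$ is small enough, then $|\pi-p^*|\le\epsilon p^*$. Hence, for each $\epsilon$, the least error probability at length $n$ tends to zero. ∎

### B. Strict improvement

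**Example 1 (Secret sharing with erasures).** Node 1 observes a fair bit $M$ and an independent flag $C\sim\mathrm{Bern}(1/3)$. All $X_k$ are binary. If $C=0$, then $Y_2=K$ and $Y_3=K\oplus X_1$, where $K$ is a fresh fair bit. If $C=1$, both $Y_2$ and $Y_3$ are erased. The loss is
$$d=\Pr\{C=1,\ X_2\oplus X_3\ne M\}.$$

**Proposition 1.** *In Example 1:*

*(a) a target with $d=0$ is achievable;*

*(b) every target given by Theorem A has $d=1/6$;*

*(c) binary states give a point of $\mathcal P$ with $d=(1+2\lambda)/18$;*

*(d) every point of $\mathcal P$ obtained with state alphabets of size at most $s\ge2$ has $d\ge3^{-\lceil8\log s\rceil}/10$, whatever the codebooks.*

The proof is in Appendix C. Part (d) shows that the states cannot be bounded even for this fixed network.

### C. Application to DMNs

Consider a DMN $p(y^N|x^N)$ with finitely many independent uniform messages. Node $k$ knows the messages indexed by $\mathcal J_k$, and $X_{k,i}$ is a function of these and of $Y_k^{i-1}$. Message $j$ is demanded by a nonempty set $\mathcal D_j$ of nodes that do not know it. The capacity region is defined by vanishing average block error probability.

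The following theorem needs no unfolding. It also needs no resets, because its backward states are never used for transmission. Its proof carries the broadcast argument of [6] over to nodes that both listen and transmit.

**Theorem 3.** *The capacity region is the closure of the set of nonnegative rate tuples such that*
$$R_j\le\min_{d\in\mathcal D_j}I(M_j;G_d)\quad\text{for all }j,$$
*for some pmf of the form*
$$\alpha(f^N)\prod_jp(m_j)\;p(y^N|x^N)\;\beta(g'^N|f'^N)$$
*with $X_k=x_k(F_k)$, $F_k'=\phi_k(F_k,M_{\mathcal J_k},Y_k)$, $G_k=\psi_k(F_k',G_k')$ and $(F^N,G^N)\overset d=(F'^N,G'^N)$.*

*Proof. Achievability.* By stationarity, $(F^N,G^N)$ has the pmf $\alpha\beta$. The cancellation in Appendix A then shows how to generate $m$ steps of the stationary chain. Draw the initial forward states from $\alpha$, run forward, draw the final backward states from $\beta$, and run backward. The nodes can perform the forward part causally, with public randomness for the initial states.

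Node $d$ knows $O_d=(F_{d,1},M_{\mathcal J_d}^m,Y_d^m)$, and $G_d^m$ is a function of $(O_d,G_{d,m+1})$. The letters $M_{j,i}$ are i.i.d., so
$$I(M_j^m;O_d)\ge I(M_j^m;G_d^m)-\log|\mathcal G_d|\ge mI(M_j;G_d)-\log|\mathcal G_d|.$$
Repeat this block independently. Give each message an independent i.i.d. codebook with $M_j^m$ as one symbol, and let each destination decode each message separately by joint typicality. The standard random coding argument achieves all rates below $\min_dI(M_j^m;O_d)/m$. Let $m\to\infty$.

*Converse.* Let the rates $R_j$ be achievable and fix $\eta>0$. Choose independent $M_j$ with $H(M_j)=\max\{R_j-\eta,0\}$. Compress an i.i.d. block $M_j^n$ into message $j$. Apply uniform cyclic shifts to the messages and then fix the best shifts. This gives length-$n$ codes that deliver the blocks $M_j^n$ with vanishing error probability.

Use such a code on a doubly infinite sequence of blocks, sending in each block the letters $M_j$ that arrived during the previous one. A uniformly random phase makes the process stationary. Let $F_{k,i}$ consist of the phase and the last $2n$ values of $(M_{\mathcal J_k},Y_k)$ before time $i$. Let $G_{k,i}=(F_{k,i+1},\dots,F_{k,i+2n})$.

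The required functions exist. The current letters $M_j$ are independent of $F^N$. Given $F'^N$, the variable $G'^N$ depends only on future letters and future noise. So the pmf has the stated form. Finally, $G_{d,i}$ contains everything that node $d$ uses to decode $M_{j,i}$. Fano's inequality gives $I(M_j;G_d)\to H(M_j)$ as $n\to\infty$. Let $\eta\to0$. ∎

## IV. Necessity of Resets

In view of [6] and Theorem 3, one would like to delete $Q$, $Q'$ and condition (R) from Theorem 1, keeping only stationarity. The resulting statement is false.

Consider the following five-node ADMN, with arithmetic in $\mathbb Z_5$.

- $Y_1$ and $Y_2$ are independent and uniform on $\{1,2\}$, and $X_1,X_2\in\{1,2\}$.
- $Y_3$ is independent and uniform on $\mathbb Z_5$. Node 3 has no output.
- $Y_4$ is independent and uniform on $\mathbb Z_5^2$.
- $Y_5=(Y_3+X_1Y_2,\ Y_3+Y_1X_2)-Y_4$.
- $X_4,X_5\in\mathbb Z_5$.

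**Theorem 4.** *For this network, some codebook-free pmf of the form (3), with $Q$ and $Q'$ deleted, satisfies (S) and has $X_4+X_5=Y_3$ almost surely. However, every code of every length has*
$$\Pr\{X_{4,i}+X_{5,i}\ne Y_{3,i}\}>1/200\quad\text{for every }i.$$
*In particular, the marginal of that pmf is not in $\operatorname{cl}\mathcal A$.*

*Proof.*

*1) The stationary pmf.* Draw $F_1$ and $G_2'$ uniformly from $\{1,2\}$ and $F_4$ uniformly from $\mathbb Z_5$, independently. Put
$$X_1=F_1,\quad F_1'=Y_1,\quad X_2=G_2',\quad G_2=Y_2,\quad F_5=F_1G_2-F_4 .$$
For $k=4,5$, write $Y_k=(Y_k^{(1)},Y_k^{(2)})$ and put
$$X_k=Y_k^{(1)}-F_k,\qquad F_k'=Y_k^{(2)}-X_k .$$
All other states are constant. Then
$$X_4+X_5=Y_3+X_1Y_2-F_1G_2=Y_3,\qquad F_4'+F_5'=Y_1X_2=F_1'G_2' .$$
The triples $(F_1,G_2,F_4)$ and $(F_1',G_2',F_4')$ are both uniform, so (S) holds.

*2) Reduction to linear decoding.* Suppose that some code has error probability $\epsilon\le1/200$ at position $i$. Write $u=Y_1^n$, $v=Y_2^n$, $t=Y_3^n$, $X_1^n=a(u)$ and $X_2^n=b(v)$. Then $Y_5^n=h-Y_4^n$, where
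$$h=(t_j+a_jv_j,\ t_j+u_jb_j)_{j\le n}\in\mathbb Z_5^{2n}.$$

Let $\rho=e^{2\pi\mathrm i/5}$, $f(Y_4^n)=\rho^{X_{4,i}}$ and $g(Y_5^n)=\rho^{X_{5,i}}$. Expanding in characters and averaging over $Y_4^n$ gives
$$1-2\epsilon\le\big|\mathbb E\rho^{X_{4,i}+X_{5,i}-t_i}\big|=\Big|\sum_\xi\hat f(\xi)\hat g(\xi)\,\mathbb E\rho^{\xi\cdot h-t_i}\Big|.$$
By Cauchy–Schwarz and Parseval, $\sum_\xi|\hat f(\xi)\hat g(\xi)|\le1$. Hence some $\xi=(c_j,d_j)_{j\le n}$ has $|\mathbb E\rho^{\xi\cdot h-t_i}|\ge1-2\epsilon$.

Since $t$ is uniform and independent of $(u,v)$, this forces $c_j+d_j=\mathbb 1\{j=i\}$. In particular,
$$\sum_jc_j+\sum_jd_j=1.\tag{8}$$
It also gives $|\mathbb E\rho^\Phi|\ge1-2\epsilon$, where
$$\Phi(u,v)=\sum_j\big(c_j\,a_j(u)\,v_j+d_j\,u_j\,b_j(v)\big).$$
For an independent copy $\Phi'$, we get
$$1-4\epsilon\le\mathbb E\cos\frac{2\pi(\Phi-\Phi')}{5}\le1-\tfrac23\Pr\{\Phi\ne\Phi'\}.$$
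Therefore $\Phi$ differs from some constant with probability at most $6\epsilon<1/32$.

*3) Each relevant input nearly copies one source letter.* Fix $j$ with $c_j\ne0$. Let $v^{(1)}$ and $v^{(2)}$ be $v$ with its $j$th coordinate set to $1$ and $2$, respectively. Put $\delta_k=b_k(v^{(2)})-b_k(v^{(1)})$. The identity $\Phi(u,v^{(2)})=\Phi(u,v^{(1)})$ reads
$$c_ja_j(u)+\sum_kd_k\delta_ku_k=0,\tag{9}$$
and it fails with probability less than $1/16$. Call $v$ *good* if (9) fails for less than $1/8$ of the vectors $u$. By Markov's inequality, more than half of all $v$ are good.

Fix a good $v$. Whenever (9) holds, the sum over $k$ lies in $\{-c_j,-2c_j\}$. This set does not contain $0$, so some coefficient $d_k\delta_k$ is nonzero.

Suppose that two coefficients are nonzero. With the other coordinates of $u$ fixed, those two terms give at least three distinct sums in $\mathbb Z_5$. Then (9) fails with probability at least $1/4$, which is impossible.

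So exactly one coefficient $w=d_k\delta_k$ is nonzero, and $\{w,2w\}=\{-c_j,-2c_j\}$. In $\mathbb Z_5$, this forces $w=-c_j$. Consequently,
$$d_k\delta_k=-c_j,\qquad\Pr\{a_j(u)\ne u_k\}<1/8.\tag{10}$$
Distinct coordinates of $u$ disagree with probability $1/2$. Hence the index $k$ is the same for all good $v$, and we call it $\kappa(j)$.

By symmetry, each $k$ with $d_k\ne0$ has an index $\sigma(k)$ with $c_{\sigma(k)}\ne0$ and $\Pr\{b_k(v)\ne v_{\sigma(k)}\}<1/8$.

*4) The coefficients cancel.* Take $k=\kappa(j)$. For more than $3/4$ of all $v$, the function $b_k$ agrees with coordinate $\sigma(k)$ at both $v^{(1)}$ and $v^{(2)}$. For those $v$, we have $\delta_k=\mathbb 1\{\sigma(k)=j\}$. At least one such $v$ is good, so (10) gives
$$\sigma(\kappa(j))=j,\qquad d_{\kappa(j)}=-c_j.$$
Symmetrically, $\kappa(\sigma(k))=k$. Thus $\kappa$ is a bijection from the support of $c$ onto the support of $d$ that negates coefficients. This gives $\sum_jc_j+\sum_jd_j=0$, contradicting (8). ∎

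## V. A Formula in Conditional Independence

Conditions (S) and (R) are not statements about information measures. They can be eliminated. A statement of this kind for the broadcast channel is in [6], and related devices for defining cardinalities by independence are in [5].

Call a condition *basic* if it has one of the forms
$$I(\cdot\,;\cdot\mid\cdot)=0,\qquad H(\cdot\mid\cdot)>0,\qquad H(\cdot)<2 .$$
Functional dependence is a special case of the first form. Call a pmf of $(X^N,Y^N)$ *consistent* if its conditionals $p(y_k|x^{k-1},y^{k-1})$ agree with the network on its support.

**Theorem 5.** *For each $N$, there is a finite list of basic conditions on $(X^N,Y^N)$ and $6N+72$ auxiliary variables with the following property. For every $N$-node ADMN, $\operatorname{cl}\mathcal A$ is the closure of the set of consistent pmfs that extend to a solution of the list.*

We use two published facts.

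- If three variables are pairwise independent and each is a function of the other two, then they are uniform on supports of equal size [12]. We call them a *triple*.
- Index seven variables by the elements of the Fano or non-Fano matroid. Require the variables of each basis to be independent, and each variable of a circuit to be a function of the others. By the first fact, the variables are then uniform with a common support size. The possible sizes are exactly the powers of two for the Fano matroid, and exactly the odd numbers for the non-Fano matroid [13], [14]. Size $1$ is allowed in both cases.

**Lemma 3.** *There is a list of basic conditions on $(C,B)$ and 22 further variables that can be satisfied if and only if $B$ takes exactly two values and $C$ is constant given one of them.*

*Proof.* Write $A\preceq A'$ for the conditions $I(A;L)=H(A|A',L)=0$, where $L$ is a new variable. Fixing a value of $L$ shows that they imply $|\operatorname{supp}A|\le|\operatorname{supp}A'|$.

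Conversely, suppose that this inequality holds and that $A'$ is uniform and independent of $A$. Let $L$ be a uniformly random injection between the supports, subject to $L(A)=A'$. Then $L$ is independent of $A$ and $A=L^{-1}(A')$, so the conditions hold.

The list has two parts.

1. $H(B)>0$ and $H(\gamma|B)>0$. The variables $\theta_1,\theta_2,\theta_3$ form a triple, $H(\theta_1)<2$, and $(B,\gamma)\preceq\theta_1$.
2. Conditionally on $B$, the variables $\xi_1,\dots,\xi_7$ satisfy the Fano conditions, $\zeta_1,\dots,\zeta_7$ satisfy the non-Fano conditions, and
$$C\preceq\xi_1\preceq\zeta_1\preceq(\xi_1,\gamma).$$

Suppose that the list is satisfied. By part 1, $(B,\gamma)$ takes at most three values. So $B$ takes two values, and $\gamma$ is constant given one of them. Given that value, $\xi_1$ and $\zeta_1$ have supports of equal size. This size is both odd and a power of two, so it is $1$, and $C$ is constant.

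For the other direction, take an independent triple on $\mathbb Z_3$. On the value of $B$ where $C$ is constant, make all the variables of part 2 constant. On the other value, let $\gamma$ be a fair bit. Take Fano and non-Fano systems of sizes $2^a\ge|\operatorname{supp}C|$ and $2^a+1$, independent of each other and of $(C,\gamma)$. Each relation $\preceq$ can then be satisfied as above. ∎

*Proof of Theorem 5.* Start with the $4N+2$ variables in $Z$ and $Z'$. For a consistent marginal, the codebook-free form of (3) is a list of conditional independences, one for each factor. It says that $Q$ and $Q'$ are independent, and that each later variable depends on the earlier ones only through the arguments of its factor, deterministically where indicated.

Denote the components of $Z$ by $Z_c$, $c\in[0:2N]$. Add variables $\tilde Z_c$, $B$, $C_0$ and $C_1$. Require $B$ to be independent of $(Z,Z',X^N,Y^N)$, and require $I(B;\tilde Z)=0$. For each $c$, require
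$$H(\tilde Z_c|Z_c,B,C_0)=H(Z_c|\tilde Z_c,B,C_0)=0,$$
$$H(\tilde Z_c|Z_c',B,C_1)=H(Z_c'|\tilde Z_c,B,C_1)=0.$$
Finally, impose Lemma 3 on the pairs $(C_0,B)$, $(C_1,B)$ and $(Z,Q)$. The number of auxiliary variables is $(4N+2)+(2N+1)+3+66=6N+72$.

An admissible codebook-free parameter set with $\lambda<1$ extends to a solution. Let $B$ be an independent fair bit. Put $(\tilde Z,C_0,C_1)=(Z,*,(Z,Z'))$ if $B=0$, and $(\tilde Z,C_0,C_1)=(Z',(Z,Z'),*)$ if $B=1$.

Conversely, take any solution. Given some value of $B$, the vector $\tilde Z$ is a componentwise relabeling of $Z$. Given some value of $B$, it is a componentwise relabeling of $Z'$. Since $B$ is independent of each of these three vectors, the two relabelings have the same law.

Relabeling preserves conditional independence, so we may assume (S). Lemma 3 applied to $(Z,Q)$ shows that $Q$ is binary and that $Z$ is constant given one of its values. Renaming that value as $1$ and the constant states as $*$ gives (R). The marginal is therefore in $\mathcal P$, and Theorem 1 completes the proof. ∎

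**Remark 3.** The same construction, without the pair $(Z,Q)$, eliminates the stationarity constraint in Theorem 3. So the capacity region of every DMN is the closure of a set defined by an existential formula in Shannon information measures on one channel use.

## VI. Conclusion

Two finite-state sweeps with random resets turn the bound of Lee and Chung into a characterization for every acyclic discrete memoryless network. The resets cannot be removed, and the state alphabets cannot be bounded. It remains open to identify the networks for which bounded states suffice once codebooks are allowed.

## Appendix

### A. Proof of Lemma 1

(a) Write (3) as $a(z)K(z,e,z')b(z')$, where
$$a(z)=p(q)\prod_k\alpha_k(f_k|q,f^{k-1},g^{k-1}),\qquad b(z')=\prod_k\beta_k(g_k'|q',f'^k,g'^{k-1}),$$
and $K$ is the product of the remaining factors.

By the order of the draws, $\alpha_k$ is the conditional pmf of $F_k$ given $(Q,F^{k-1},G^{k-1})$. Likewise, $\beta_k$ is that of $G_k'$ given $(Q',F'^k,G'^{k-1})$. By (S), $\beta_k$ is also the conditional pmf of $G_k$ given $(Q,F^k,G^{k-1})$. The chain rule gives $P_Z=ab$.

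A path through the support of $P_Z$ therefore has probability
$$P_Z(z_1)\prod_{i=1}^m\frac{a(z_i)K(z_i,e_i,z_{i+1})b(z_{i+1})}{a(z_i)b(z_i)}=a(z_1)\prod_{i=1}^mK(z_i,e_i,z_{i+1})\;b(z_{m+1}).$$
Grouping the factors on the right by node gives the pmf of the stated procedure. Both sides have total mass one, so that procedure gives no mass to other paths. The last assertion follows from (R).

(b) By (R), the chain is in one fixed state at each reset. Its cycles are therefore i.i.d., and their lengths are geometric because the reset bits are i.i.d. In the two-sided chain, letter $0$ occupies a given position in a cycle of length $\ell$ with probability $\lambda^2(1-\lambda)^{\ell-1}$. Summing over positions and lengths gives (4).

(c) A run is the chain conditioned on an event of positive probability. This proves the claim about the support.

Consider i.i.d. cycles with lengths $L_1,L_2,\dots$. Let $\Lambda_c$ be the number of occurrences of $e$ in cycle $c$, minus $P_E(e)L_c$. By (4), $\mathbb E\Lambda_c=0$. Also $|\Lambda_c|\le L_c$, so $\mathbb E\Lambda_c^2\le2/\lambda^2$.

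Let $\tau$ be the index of the cycle that contains letter $m$. It is a stopping time, with $\mathbb E\tau\le1+m\lambda$ and $\mathbb EL_\tau\le2/\lambda$. Wald's second identity gives
$$\mathbb E\Big|\sum_{c\le\tau}\Lambda_c\Big|\le\frac{\sqrt{2+2m\lambda}}{\lambda}.$$
A run of length $m$ is obtained by replacing cycle $\tau$ with a fresh cycle that ends at letter $m$. This changes the sum by at most $2L_\tau$. Dividing by $m$ gives (5). ∎

### B. Proof of Lemma 2

(a) We proceed by induction on $k$. Put $Z_-=(Q,F^{k-1},G^{k-1})$, and suppose that the earlier kernels give $Z_-\overset d=Z_-'$. This holds for $k=1$.

The pmfs of $(Z_-,F_k)$ with the given first marginal form a compact convex set. Each such pmf determines $\alpha_k$, and through (3) it determines a pmf of $(Z_-',F_k')$ in the same set. This map is affine, so it has a fixed point. Choose $\alpha_k$ accordingly.

Next consider the pmfs of $(Z_-',F_k',G_k')$ with the marginal just obtained. Each determines $\beta_k$, and hence a pmf of $(Z_-,F_k,G_k)$ in the same set. A fixed point of this affine map completes the induction and proves (S).

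Finally, $Q=1$ implies $G_k=*$, and $Q'=1$ implies $F_k'=*$. Together with (S), these give (R).

(b) Let the states of node $k$ be the strings over $\mathcal Y_k$ of length at most $L$, with $*$ the empty string. The forward map appends $Y_k$ to $F_k$, and the backward map prepends $Y_k$ to $G_k'$. A string of length $L$ is left unchanged, and the blanking rules in (a) take precedence.

To produce $X_k$, form the string $F_kY_kG_k'$. Apply to it the map of node $k$ in the code of that length, and output the letter in position $|F_k|+1$. In a cycle of length at most $L$, this string is the node's entire observation of the cycle. ∎

### C. Proof of Proposition 1

(a) Node 1 sends the source bit of the $j$th erased letter during the $j$th unerased letter, and sends $0$ at all other times. At the $j$th erased letter, nodes 2 and 3 output the corresponding shares. They output $0$ elsewhere.

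With probability tending to one, there are enough unerased letters. The empirical pmf converges in probability to a pmf with $d=0$, and every tuple that the successful scheme can produce has positive limiting frequency. That pmf is therefore achievable.

(c) Let the blank be $0$. Put $X_1=F_1$ and $F_1'=(1-Q')M$. For $k=2,3$, put $X_k=G_k'$, with $G_k=Y_k$ if $Q=C=0$ and $G_k=0$ otherwise. Lemma 2(a) supplies the kernels.

An erased letter is reproduced correctly if no reset follows it and the next letter is unerased. Otherwise the error probability is $1/2$. Hence
$$d=\tfrac16\big(1-\tfrac23(1-\lambda)\big)=\frac{1+2\lambda}{18}.$$

(b) and (d). Take an admissible parameter set that satisfies (1) and (2), and let $J=(D_2\cup D_3)\cap W_1$. We first show that $M$ is independent of $(U_J,C)$.

Run the scheme of Theorem A on the $m$-letter network from the proof of Theorem 1. Let $\Xi$ consist of the codebooks, the public randomness and all the flags. Given $\Xi$, the codewords of node 1 are a function of the source bits. The observation of node 2 alone is independent of those bits, and so is the observation of node 3 alone.

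Each node $k\in\{2,3\}$ nevertheless recovers the codewords in $D_k\cap W_1$ with probability tending to one. If two conditionally independent variables agree with probability $1-\delta$, then the first equals a function of the conditioning variable with probability at least $1-\delta$. So the codewords in $J$ equal a function of $\Xi$ with probability tending to one.

These codewords are also jointly typical with the observation of node 1, while the source bits are i.i.d. and independent of $\Xi$. The law of large numbers, with arbitrarily small typicality tolerance, shows that $M^m$ is independent of $(\mathbf U_J,C^m,\Pi)$ under the $m$-letter pmf. Looking at the first letter proves the claim.

Now take $L$ letters of the stationary chain and condition on all of them being erased. This event has probability $3^{-L}$. By Lemma 1(a) and the claim, the reset bits and $(V_2^L,V_3^L)$ are then jointly independent of $M^L$. The outputs $(X_2^L,X_3^L)$ are functions of those variables and four boundary states. Hence they carry at most $4\log s$ bits about $M^L$.

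Let $\bar\epsilon$ be the average conditional error probability over the $L$ letters, and let $h$ be the binary entropy function. Fano's inequality gives
$$L\big(1-h(\bar\epsilon)\big)\le4\log s .$$
For $s=1$, which includes Theorem A, take $L=1$. Then $\bar\epsilon=1/2$ and $d=1/6$. For $s\ge2$, take $L=\lceil8\log s\rceil$. Then $h(\bar\epsilon)\ge1/2$, so $\bar\epsilon>1/10$. By stationarity, $d\ge3^{-L}\bar\epsilon$. ∎
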